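\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Wh}{Wh}

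\begin{document}
\title[Uniqueness of simple surfaces]{Simple surfaces with finite knot group are unique above the minimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented, locally flat surface in a compact, simply connected $4$-manifold is simple when its knot group is abelian. We show that if two homologous simple surfaces have finite knot group and different genera, then one is isotopic to a stabilisation of the other. The intersection form is arbitrary, and so is the boundary, provided it is connected. For closed $4$-manifolds we prove uniqueness in the minimal genus too, outside two explicit extremal cases, in both of which it can fail. As a consequence, the Orson--Powell uniqueness theorem for simple spines of homotopy $2$-spheres extends to surfaces of higher genus.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this article are topological and all submanifolds are locally flat. Throughout, $X$ is a compact, oriented, simply connected $4$-manifold whose boundary is empty or connected. A \emph{surface} $F\subseteq X$ is compact, connected, oriented and properly embedded, with at most one boundary component. It is \emph{simple} if its \emph{knot group} $\pi_1(X\sm F)$ is abelian. The knot group is then $\Z/d$, where the \emph{divisibility} $d\geq 0$ is defined by $[F]\cdot H_2(X)=d\Z$. Surfaces $F_0$ and $F_1$ are \emph{homologous} if $\partial F_0=\partial F_1$ and $[F_0\cup -F_1]=0\in H_2(X)$. By \emph{isotopic} we mean ambiently isotopic rel.~$\partial X$.

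To \emph{stabilise} a surface is to add an unknotted handle to it inside a small ball. This preserves the knot group and the homology class, and is well defined up to isotopy by the uniqueness of normal bundles \cite[\S 9.3]{FQ}.

When $X\simeq S^2$, an embedded sphere generating $H_2(X)$ is called a \emph{spine}. Orson and Powell \cite[Theorem~1.1]{OP} proved that homologous simple spines are isotopic. That is the case $g=0$ of our first theorem.

\begin{theorem}\label{thmA}
Suppose that $X\simeq S^2$ has a simple spine $S$, and let $F$ be a simple surface of genus $g$ homologous to $S$. If $S\cdot S=0$, assume that $g\neq 1,2$. Then $F$ is isotopic to the $g$-fold stabilisation of $S$.
\end{theorem}

For $S\cdot S\neq 0$ this is an instance of our main theorem, in which neither the homotopy type of $X$ nor the topology of the $3$-manifold $\partial X$ plays a role.

\begin{theorem}\label{thmB}
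Let $F_0,F_1\subseteq X$ be homologous simple surfaces with finite knot group, of genera $g_0<g_1$. Then $F_1$ is isotopic to the $(g_1-g_0)$-fold stabilisation of $F_0$.
\end{theorem}

Thus such surfaces are determined by their homology class and genus, except possibly in the least genus for which they exist. In that genus, any two become isotopic after one stabilisation. In closed $4$-manifolds even this stabilisation is rarely needed.

\begin{theorem}\label{thmC}
Suppose that $\partial X$ is empty or an integral homology sphere. Let $x\in H_2(X)$ be a nonzero class of divisibility $d$. Any two closed simple surfaces of genus $g$ representing $x$ are isotopic, unless
\begin{enumerate}
\item[(i)] $d$ is even and $b_2(X)+2g=|\sigma(X)-\frac12\,x\cdot x|$, or
\item[(ii)] $d=3$ and $b_2(X)+2g=|\sigma(X)-\frac49\,x\cdot x|$.
\end{enumerate}
\end{theorem}

Neither exception can be deleted; see Proposition~\ref{prop:examples}. Nonsingular plane curves are simple, so we have the following.

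\begin{corollary}\label{corD}
Simple surfaces in $\CP^2$ of the same degree $d\geq 1$ and genus $g$ are isotopic, unless $(d,g)=(3,1)$, or $d$ is even and $g=d^2/4-1$. In particular, for $d\geq 5$ every simple surface of degree $d$ and genus $(d-1)(d-2)/2$ is isotopic to an algebraic curve.
\end{corollary}

To prove these results we build a cobordism between the two surface exteriors, and reglue it along its middle level to obtain an $s$-cobordism. The resulting homeomorphism of $X$ is isotopic to the identity by the next theorem, which is due to Perron and Quinn when $X$ is closed and to Orson and Powell in general.

\begin{theorem}[{\cite[Theorem~A]{OPmcg}}]\label{thm:mcg}
Let $\Phi\colon X\to X$ be an orientation preserving homeomorphism fixing $\partial X$ pointwise. If its variation $H_2(X,\partial X)\to H_2(X)$, $[a]\mapsto[a-\Phi(a)]$, is zero, then $\Phi$ is isotopic rel.~boundary to the identity.
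\end{theorem}

The regluing requires a lagrangian dual to a given half rank summand of a hyperbolic form. This is the condition that a modified surgery obstruction be elementary, in the sense of Kreck~\cite{Kreck}; see also~\cite{CSixt}. We find the lagrangian by strong approximation. Local-to-global arguments over $\Z[\Z/d]$ were applied to embedding problems by Lee and Wilczy\'nski \cite{LW90,LW93,LW97}. Two features let us dispense with the usual hypotheses. First, we control the cobordism over $H_2(X)$ from the outset, so that no cancellation is needed at the trivial character. Second, we correct local determinants and spinor norms without using a unimodular summand (Lemma~\ref{lem:principal}).

The closest earlier results are as follows. For spheres in closed $X$, Lee--Wilczy\'nski \cite{LW90,LW93} and Hambleton--Kreck \cite[Theorem~4.5]{HK} proved uniqueness when
\[
b_2(X)>\max_{0\leq j<d}\big|\sigma(X)-2j(d-j)\,x\cdot x/d^2\big|,
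\]
under further conditions such as $b_2(X)>6$ or $b_2(X)>|\sigma(X)|+2$. Sunukjian \cite[Theorem~7.4]{Sun} proved uniqueness in nonminimal genus for closed $X$, given a positive lower bound on $b_2(X)-|\sigma(X)|$. Pencovitch \cite[Theorem~1.2]{Pen} recently obtained an analogue, up to homeomorphism of pairs, for surfaces bounded by a knot in $\partial X=S^3$. He assumes that $b_2(X)>|\sigma(X)|+2$ and that the $d$-fold branched cover of the knot is a homology sphere. None of these results applies to a definite manifold or to a homotopy $2$-sphere.

Uniqueness for $d=1$ is due to Boyer~\cite{Boyer} for closed $X$, and to Pyronneau~\cite{Pyr} for $\partial X=S^3$. Conway and Orson~\cite{CO} treated spheres of degree two in $\CP^2$; these fall under~(i), and we do not recover their theorem. For nonorientable surfaces in $S^4$ and $D^4$ with knot group $\Z/2$, Conway, Orson and Powell~\cite{COP} proved results of the same shape as Theorems~\ref{thmB} and~\ref{thmC}. For knot group $\Z$ our only contribution is the case $S\cdot S=0$ of Theorem~\ref{thmA}, which we reduce to the unknotting theorem of Conway and Powell~\cite{CP}.

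The smooth analogue of Corollary~\ref{corD} is false: Kim~\cite{Kim} constructed exotic copies of plane curves of degree at least three.

\subsection*{Organisation}
Section~\ref{sec:forms} fixes notation for hermitian forms and defines the condition, ampleness, that drives the proof. Section~\ref{sec:exteriors} verifies it for surface exteriors. The cobordism is built in Section~\ref{sec:cobordism}, the lagrangian in Section~\ref{sec:lagrangian}, and the homeomorphism in Section~\ref{sec:homeo}. Section~\ref{sec:proofs} deduces the theorems above.

\section{Elements of the theory of hermitian forms}\label{sec:forms}

Fix $d\geq 1$. Let $\Lambda:=\Z[t]/(t^d-1)$, with involution $\bar t=t^{-1}$ and augmentation $\eps\colon\Lambda\to\Z$. Put
\[
s:=1-t,\qquad z:=s\bar s=s+\bar s.
\]
The annihilator of $z$ is generated by $1+t+\dots+t^{d-1}$. Since each $t^j+t^{-j}-2$ is a polynomial in $z$ without constant term,
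\begin{equation}\label{eq:even}
\mu+\bar\mu\in z\Z[z]\quad\text{whenever }\eps(\mu)=0.
\end{equation}
For rows $y,y'$ of elements in a hermitian module, $\lambda(y,y')$ denotes the matrix of pairings, with the convention $\lambda(yA,y'B)=A^*\lambda(y,y')B$. We write $A(\omega)$ for the result of substituting a $d$-th root of unity $\omega$ for $t$.

The hyperbolic form $\cH$ of rank $2k$ has a basis $(e,f)=(e_1,\dots,e_k,f_1,\dots,f_k)$ with $\lambda(e,e)=\lambda(f,f)=0$ and $\lambda(e,f)=1$. An invertible matrix $A$ defines an isometry $h(A)$ of $\cH$ by $f\mapsto fA$ and $e\mapsto e(A^*)^{-1}$. Every $b\in\Lambda$ with $b+\bar b=0$ has the form $a-\bar a$, so isometries of $\cH$ automatically preserve its quadratic refinement.

\begin{definition}\label{def:ample}
Let $\lambda$ be a hermitian form on a finitely generated $\Lambda$-module $M$, and let $G$ be the Gram matrix of a generating set. We call $(M,\lambda)$ \emph{ample} if the following hold.
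\begin{enumerate}
\item[(A1)] For every $d$-th root of unity $\omega\neq 1$ in a finite field, $G(\omega)$ has rank at least two.
\item[(A2)] For every divisor $m>1$ of $d$, there is a primitive $m$-th root of unity $\omega\in\C$ such that $G(\omega)$ has eigenvalues of both signs.
\item[(A3)] For every prime $p\mid d$, some pair of elements of $M$ has Gram matrix $zT$, where $T$ is a matrix over $\Lambda$ with $\eps(\det T)$ prime to $p$.
\end{enumerate}
\end{definition}

These conditions depend neither on the generating set nor on the sign of $\lambda$, and they are vacuous for $d=1$. We will use the following two theorems.

\begin{theorem}[Witt extension; see \cite{First}]\label{thm:witt}
Let $R$ be a finite product of commutative local rings, with an involution such that $a+\bar a=1$ for some $a\in R$. Every isometry between direct summands, not necessarily orthogonal summands, of a unimodular hermitian space over $R$ extends to an isometry of the whole space.
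\end{theorem}

\begin{theorem}[{Strong approximation \cite[\S 7.1 and Theorem~7.12]{PR}}]\label{thm:SA}
Let $\mathbf G=\mathbf N\rtimes\mathbf S$ be an algebraic group over $\Q$, with $\mathbf N$ unipotent and $\mathbf S$ semisimple and simply connected. Suppose that each $\Q$-simple factor of $\mathbf S$ has a noncompact group of real points. Then $\mathbf G(\Q)$ is dense in the group $\mathbf G(\mathbb A_f)$ of points over the finite ad\`eles.
\end{theorem}

Finally, let $\theta\colon SO\to\F^\times/\F^{\times2}$ be the spinor norm of a nonsingular quadratic space over a field $\F$ of characteristic zero. Its kernel is the image of the spin group, and contains all unipotent elements. We need these standard facts.
\begin{enumerate}
\item[(S1)] On a hyperbolic space, $\theta(h(A))=\det A$.
\item[(S2)] If $1+\gamma$ is invertible, then $\theta(\gamma)=\det\frac12(1+\gamma)$ \cite{Zas}.
\item[(S3)] For $p$ odd, the spinor norms of the rotations of a unimodular $\Z_p$-lattice of rank at least two are exactly the classes of units \cite[92:5]{OM}.
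\item[(S4)] For an indefinite rational space of dimension at least three, $\theta$ is onto \cite[101:8]{OM}.
\end{enumerate}
Here and below, $\Z_p$ denotes the $p$-adic integers.

\section{Properties of simple surface exteriors and their intersection forms}\label{sec:exteriors}

Let $F\subseteq X$ be a simple surface of genus $g$ and divisibility $d\geq1$, with exterior $W:=X\sm\nu F$. The Thom isomorphism gives an exact sequence
\[
H_2(W)\to H_2(X)\xrightarrow{[F]\cdot-}\Z\to H_1(W)\to 0.
\]
So $\pi_1(W)=\Z/d$, generated by the oriented meridian $t$. As $H_2(\Z/d)=0$, the Hurewicz map $\pi_2(W)\to H_2(W)$ is onto, and therefore
\begin{equation}\label{eq:perp}
\operatorname{im}\big(\pi_2(W)\to H_2(X)\big)=[F]^\perp.
\end{equation}
Define
\[
K(F):=\ker\big(\pi_2(W)\to H_2(X)\big),
\]
equipped with the equivariant intersection form $\lambda$. This module contains $s\pi_2(W)$, and $\eps\circ\lambda$ vanishes on it. An element $a\in K(F)$ has $a\cdot a=0$, so it is represented by a framed immersion. Wall's formula $\lambda(a,a)=\mu+\bar\mu$ and \eqref{eq:even} then give $\lambda(a,a)\in z\Lambda$. Our aim in this section is to decide when $K(F)$ is ample.

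\begin{lemma}\label{lem:rim}
If $g\geq1$, then $K(F)$ satisfies \textup{(A3)}. If $F$ is a stabilisation, then $K(F)$ is ample.
\end{lemma}

\begin{proof}
Choose simple closed curves $\alpha,\beta\subseteq F$ meeting transversely in one point. Since the meridian generates $\pi_1(W)$, they have lifts to the normal circle bundle that bound singular discs $D_\alpha,D_\beta$ in $W$. Cut the torus of meridians over $\alpha$ along the lift of $\alpha$, and cap off the resulting annulus with two copies of $D_\alpha$. This gives $a\in\pi_2(W)$, homologous to the torus. The torus bounds in $X$, so $a\in K(F)$. Define $b\in K(F)$ from $\beta$ likewise.

The annulus lies in $\partial W$, and in the universal cover its ends differ by $t$. So with suitable base paths and orientations, $b$ maps to $[D_\beta]s\in H_2(W,\partial W;\Lambda)$. Hence $\lambda(a,b)=cs$, where $c:=\lambda(a,D_\beta)$. The torus over $\alpha$ meets $\partial D_\beta$ once in $\partial W$, so $\eps(c)=\pm1$. The pair $(a,b\bar s)$ has Gram matrix $zT$ with
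\[
T=\begin{pmatrix}*&c\\ \bar c&\lambda(b,b)\end{pmatrix},\qquad \eps(\det T)=-1.
\]
This proves (A3).

If $F$ is a stabilisation, use the two standard compressing discs of the new handle. Then $a$ is an embedded sphere that meets $D_\beta$ in one point, so $\lambda(a,a)=0$ and $c=\pm t^i$. At any $\omega\neq1$, in any field, the Gram matrix of $(a,b)$ is thus nonsingular with a zero on the diagonal. This gives (A1) and (A2).
\end{proof}

When $X$ is closed, write $q\colon\wh X\to X$ for the $d$-fold cyclic cover branched over $F$. Put $x:=[F]$, and
\[
\rho:=b_2(X)+2g,\qquad \sigma_j:=\sigma(X)-\frac{2j(d-j)}{d^2}\,x\cdot x.
\]

\begin{lemma}\label{lem:rank}
Suppose that $X$ is closed, and let $G$ be a Gram matrix for $K(F)$. For each $d$-th root of unity $\omega\neq1$ in a field $\F$, the rank of $G(\omega)$ is $\rho$. For $0<j<d$, the signature of $G(e^{2\pi ij/d})$ is $\sigma_j$.
\end{lemma}

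\begin{proof}
Let $\F^\omega$ denote $\F$ with $t$ acting by $\omega$. The groups $H_*(\Z/d;\F^\omega)$ vanish. Hence $H_i(W;\F^\omega)=0$ for $i\leq1$, and $H_2(W;\F^\omega)$ is spanned by $\pi_2(W)$. As $1-\omega$ is invertible, it is also spanned by $K(F)$. The circle bundle $\partial W$ is $\F^\omega$-acyclic because its fibre is. The same statements hold for $\omega^{-1}$. By duality, the homology of $W$ is concentrated in degree two, where it has dimension $\chi(W)=\rho$, and the pairing of $H_2(W;\F^{\omega^{-1}})$ with $H_2(W;\F^\omega)$ is perfect. This gives the rank.

Over $\C$, the pairing is a positive multiple of the intersection form on the corresponding eigenspace of $H_2(\wh X;\C)$. Its signature is $\sigma_j$ by Rokhlin's formula~\cite{Rok}, which holds for locally flat surfaces; see~\cite{LW97}.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $X$, $x$ and $g$ be as in Theorem~\ref{thmC}, and suppose that neither \textup{(i)} nor \textup{(ii)} holds. Then $K(F)$ is ample for every closed simple surface $F$ of genus $g$ representing $x$.
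\end{proposition}

\begin{proof}
Capping off a homology sphere with a contractible manifold~\cite{Fr} changes neither $\pi_1(W)$ nor $(K(F),\lambda)$. So assume that $X$ is closed, and that $d>1$.

For (A2), let $m>1$ divide $d$. By Lemma~\ref{lem:rank} it suffices to show $|\sigma_{d/m}|<\rho$. If $x\cdot x=0$, then $X$ is indefinite and $|\sigma_{d/m}|=|\sigma(X)|<\rho$. Otherwise $\sigma_0,\dots,\sigma_{\lfloor d/2\rfloor}$ is a strictly monotone sequence in $[-\rho,\rho]$, so the inequality holds if $d/m<\lfloor d/2\rfloor$. The only other cases are $m=2$ and $m=d=3$, where equality would be (i) or (ii) respectively. This proves (A2). It follows that $\rho\geq2$, and Lemma~\ref{lem:rank} gives (A1).

By Lemma~\ref{lem:rim}, it remains to prove (A3) when $g=0$, in which case $b_2(X)\geq2$. We claim that $q_*\colon H_2(\wh X)\to H_2(X)$ is onto. Its image contains $x$, and both maps in
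\[
H_2(\wh X)\to H_2(\wh X,F)\cong H_2(W,\partial W;\Lambda)\to H_2(W,\partial W)\cong H_2(X,F)
\]
are onto, the first because $H_1(F)=0$ and the second because $(W,\partial W)$ is $1$-connected. The claim follows.

Given $p\mid d$, choose $a_1,a_2\in H_2(X)$ spanning a nonsingular plane modulo $p$, and lift them to $\hat a_i\in H_2(\wh X)$. The class $\hat a_is$ has zero intersection with the branch set, so it comes from some $y_i\in H_2(\wt W)=\pi_2(W)$. It is killed by $q_*$, so $y_i\in K(F)$. The Gram matrix of $(y_1,y_2)$ is $zT$, where $T$ is the equivariant Gram matrix of $(\hat a_1,\hat a_2)$. By the transfer formula, $\eps(T_{ij})=\sum_{n=0}^{d-1}\hat a_i\cdot t^n\hat a_j=a_i\cdot a_j$. So $\eps(\det T)$ is prime to $p$.
\end{proof}

\section{A cobordism over the Postnikov $2$-type}\label{sec:cobordism}

Let $F_0,F_1\subseteq X$ be homologous simple surfaces of the same genus, with $d\geq1$ and exteriors $W_0,W_1$. Choose their normal bundles to agree over $\partial F_0$. Let $P:=K(H_2(X),2)$, and let $c\colon X\to P$ induce the identity on $H_2$. We may assume that $c$ is constant on each normal disc over $\partial F_0$.

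\begin{proposition}\label{prop:cobordism}
There are a bundle isomorphism $\ol\nu F_0\cong\ol\nu F_1$, preserving the orientations of base and fibre and equal to the identity over $\partial F_0$; a cobordism $Z$ from $W_0$ to $W_1$, relative to the resulting identification of their boundaries; and a map
\[
r\colon Z^+:=Z\cup(\ol\nu F_0\times[0,1])\to P,
\]
with the following properties.
\begin{enumerate}
\item The maps $\pi_1(W_i)\to\pi_1(Z)$ are isomorphisms.
\item On $\partial X\times[0,1]$ we have $r=c\circ\pr_1$, and on each end $X$ of $Z^+$ the map $r$ is homotopic to $c$ rel.~$\partial X$.
\item We have $r_*\pi_2(Z)\subseteq[F_0]^\perp$, and $w_2(Z)$ is pulled back from $P$.
\end{enumerate}
\end{proposition}

Choose complex line bundles $L$ and $J$ over $P$ such that $c_1(L)(a)=[F_0]\cdot a$ and $c_1(J)(a)\equiv a\cdot a\bmod 2$ for all $a\in H_2(X)$. Put $w:=w_2(L\oplus J)$. A \emph{twisted spin structure} on an oriented manifold $M$ is a map $\phi\colon M\to P$ with a spin structure on $TM\oplus\phi^*(L\oplus J)$.

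\begin{lemma}\label{lem:omega3}
Every closed twisted spin $3$-manifold bounds.
\end{lemma}

\begin{proof}
The space $P$ is a product of copies of $\CP^\infty$. So the only term of total degree three in the Atiyah--Hirzebruch spectral sequence is $E^2_{2,1}=H_2(P;\Z/2)$, and reduction modulo two is onto $H_4(P;\Z/2)$. By~\cite{Tei}, after this reduction the $d_2$ differentials out of and into $E^2_{2,1}$ are dual to
\[
H^0(P;\Z/2)\xrightarrow{1\mapsto w}H^2(P;\Z/2)\xrightarrow{a\mapsto a^2+wa}H^4(P;\Z/2).
\]
This sequence is exact because $H^*(P;\Z/2)$ is an integral domain. Hence $E^3_{2,1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cobordism}]
The Pontryagin--Thom maps $X\to\CP^\infty$ of $F_0$ and $F_1$ are homotopic rel.~boundary. Transversality \cite[Chapter~9]{FQ} gives an oriented $3$-manifold $Y\subseteq X\times[0,1]$, with a normal vector bundle, that is a cobordism rel.~boundary from $F_0$ to $F_1$. Write $Z_Y$ for its exterior. Homotope $c\circ\pr_1$, rel.~$\partial X\times[0,1]$, to a map $r$ that is constant on each fibre of $\ol\nu Y$.

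The class $c_1(r^*L)$ is dual to $Y$. So $r^*L$ has a section that vanishes exactly on $Y$, and that over $\ol\nu Y$ is given by an isomorphism of $\ol\nu Y$ with the disc bundle of $r^*L|_Y$. The section lifts $r|_{Z_Y}$ to the circle bundle $E\to P$ of $L$. The homotopy exact sequence shows that $\pi_2(E)=[F_0]^\perp$, and that $\pi_1(E)=\Z/d$, generated by the fibre. Meridians map to fibres, so $\pi_1(W_i)\to\pi_1(E)$ is an isomorphism.

Choose a spin structure on $T(X\times[0,1])\oplus r^*J$. It induces twisted spin structures on $Y$ and on $\partial Y$. We claim that for some orientation preserving homeomorphism $F_0\cong F_1$ rel.~boundary, the structure on $\partial Y\cong\partial(F_0\times[0,1])$ extends over $F_0\times[0,1]$. For any choice of homeomorphism the map to $P$ extends, because the surfaces are homologous. The obstruction to extending the spin structure then lies in
\[
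H^2\big(F_0\times[0,1],\partial(F_0\times[0,1]);\Z/2\big)\cong H^1(F_0,\partial F_0;\Z/2)\cong H^1(F_0;\Z/2).
\]
We may alter the extension of the map by any element of $H^1(F_0;H_2(X))$, and this alters the obstruction by the image of that element under $w\colon H_2(X)\to\Z/2$. If $w\neq0$, we can therefore kill the obstruction. If $w=0$, fix a spin structure on $L\oplus J$. Then $Y$ is spin, so the spin surfaces $F_0$ and $F_1$ have equal Arf invariants. They also have equal genus, so we may choose a homeomorphism preserving the spin structures, and the obstruction vanishes. This proves the claim.

By Lemma~\ref{lem:omega3}, the manifold $Y\cup-(F_0\times[0,1])$ bounds a twisted spin $4$-manifold $M$, which we take to have no closed components. Let $E_M\to M$ be the pullback of $E$, and glue $E_M$ to $Z_Y$ along the circle bundle over $Y$. Call the result $Z$. Over $F_0\times[0,1]$, the pullback of $L$ has a product structure extending the given one over $\partial F_0\times[0,1]$. This provides the bundle isomorphism, and makes $Z$ a cobordism rel.~boundary. The bundle projections extend $r$ over $Z^+$, and (2) holds.

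The maps of $Z_Y$ and $E_M$ to $E$ agree on their intersection. Since $TE_M$ is stably the pullback of $TM\oplus L$, the spin structure on $TZ_Y\oplus r^*J$ also extends over $Z$. Perform surgery on finitely many interior circles that normally generate the kernel of $\pi_1(Z)\to\pi_1(E)$, with framings chosen so that the spin structure extends along with the map to $E$. Now (1) and (3) hold as well.
\end{proof}

\section{Dual lagrangians}\label{sec:lagrangian}

This section is purely algebraic. Its goal is the following.

\begin{proposition}\label{prop:algebra}
Let $\cH$ be the hyperbolic form of rank $2k$ over $\Lambda$, and let $v=(v_1,\dots,v_k)$ be a basis of a direct summand $V\subseteq\cH$. Suppose that $\eps\circ\lambda$ vanishes on $V$ and that $(V,\lambda)$ is ample. Then $\cH$ has an isometry $\alpha$ such that $\lambda(v,\alpha(e))=1$.
\end{proposition}

We start with two normalisations, neither of which affects the conclusion. The row $\eps(v)$ is a basis of a lagrangian in the integral hyperbolic form. After an integral change of hyperbolic basis we may assume that
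\[
v=eQ'+fQ,\qquad\eps(Q')=0,\qquad\eps(Q)=1.
\]
We have $z\Lambda=s^2\Lambda$ and $t^j\equiv1-js\bmod z$. So after multiplying $v_1$ by a power of $t$, we may also assume that
\begin{equation}\label{eq:detQ}
\det Q\in1+z\Lambda.
\end{equation}

Put $\psi:=Q^*Q'$, so that $\eps(\psi)=0$ and $G:=\lambda(v,v)=\psi+\psi^*$. The row $v^0:=f+e\psi$ is a basis of a direct summand, with $\lambda(v^0,v^0)=G$ and $\lambda(v^0,e)=1$. Call an isometry $\alpha$ with $\alpha(v^0)=v$ a \emph{solution}. It suffices to find a solution over $\Lambda$, and we first look for solutions after extending scalars. Over any ring where a solution $\alpha$ exists,
\begin{equation}\label{eq:complement}
\alpha(f-e\psi^*)\text{ is a basis of }V^\perp\text{ with Gram matrix }-G.
\end{equation}

Let $A$ be $\Q$, $\Z_p$ or $\Q_p$. Write $\Gamma(A)$ for the group of isometries of $\cH\otimes A$ that fix $V$ pointwise; it acts on the solutions over $\Lambda\otimes A$. An isometry $\alpha$ of $\cH\otimes A$ is \emph{special} if $\det\alpha=1$ and, in case $d$ is even, the spinor norm $\theta(\alpha):=\theta(\alpha(-1))$ is trivial.

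Write $\Lambda\otimes\Q=\prod_{m\mid d}\Q(\zeta_m)$. Let $V_m$ be the $m$-th component of $V\otimes\Q$, and choose a complement $\Pi_m$ to the radical in $V_m^\perp$. It is nonsingular, so its isometries extend by the identity to elements of $\Gamma(\Q)$. Note that $\Pi_1=0$.

\begin{lemma}\label{lem:rational}
If $d$ is even, then $\Pi_2$ is either a hyperbolic plane or indefinite of dimension at least three. For every $d$, there is a special solution over $\Lambda\otimes\Q$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:witt} gives a solution, which we take to be the identity for $m=1$. By \eqref{eq:complement}, $\Pi_m$ is the nonsingular part of $-G(\zeta_m)$. So for $m>1$ it is indefinite at some infinite place, by (A2).

Suppose that $\dim\Pi_2=2$, and let $D<0$ be the determinant of the integral form $G(-1)$ modulo its radical. By (A1), no odd prime divides $D$. By (A3) for $p=2$, there is a sublattice of determinant $16\det T(-1)$ with $\det T(-1)$ odd. So $-D$ is a power of $4$, and $\Pi_2$ is hyperbolic.

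The determinant $\delta$ of our solution satisfies $\delta\bar\delta=1$. For each $m>1$, compose with the isometry that multiplies an anisotropic vector of $\Pi_m$ by $\delta^{-1}$ and fixes its orthogonal complement. This makes the determinant one. If $d$ is even, use a rotation of $\Pi_2$ to correct the spinor norm, by (S1) or (S4).
\end{proof}

Now fix a prime $p$. Write $\Lambda\otimes\Z_p=R\times R'$, where $R=\Z_p[t]/(t^{p^n}-1)$ and $p^n$ is the $p$-part of $d$. The ring $R$ is local, and $t\neq1$ in every residue field of $R'$. By \eqref{eq:detQ} the matrix $Q$ is invertible over $R$, and $h(Q)$ is a solution over $R$. If $p=2$ and $d$ is even, then the substitution $t=-1$ factors through $R$.

\begin{lemma}\label{lem:principal}
Suppose that $p\mid d$. Given $u\in1+zR$ and $\eta\in\{0,1\}$, there is an isometry $\gamma$ of $\cH\otimes_\Lambda R$ that fixes $V$ pointwise, with $\det\gamma=\bar u/u$, and with $\theta(\gamma)=5^\eta$ if $p=2$.
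\end{lemma}

\begin{proof}
Let $O:=\Z_p[[z]]$ and $\wt R:=O[s]/(s^2-zs+z)$, with the $O$-linear involution $\bar s=z-s$. This is a local ring that surjects onto $R$. It is free over $O$ on $1$ and $s$, its fixed ring is $O$, and $O\cap s\wt R=zO$. Put $\kappa:=s-\bar s$. Then $\bar s,\kappa\in s\wt R$, every difference $a-\bar a$ lies in $\kappa O$, and
\[
s^2=z(s-1),\qquad s\kappa=z(s-2).
\]

By (A3) and \eqref{eq:complement}, there is a pair $y=(y_1,y_2)$ in $\cH\otimes_\Lambda R$, orthogonal to $V$, whose Gram matrix is the image of a matrix $zT=-D^*GD$ over $\Lambda$ with $\eps(\det T)$ prime to $p$. By \eqref{eq:even}, the diagonal entries of $zT$ lie in $z\Z[z]$. Changing entries of $T$ by elements killed by $z$ does not affect $\eps(T)$ modulo $p$. So we may assume that $T_{21}=\ol{T_{12}}$ and $T_{ii}\in\Z[z]$, and then lift $T$ to an invertible hermitian matrix over $\wt R$.

Let $B=-B^*$ be a $2\times2$ matrix over $\wt R$, and define
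\[
C:=1+sTB,\qquad u_B:=\det C,\qquad \gamma_B(a):=a-yBC^{-1}\lambda(y,a).
\]
The map $\gamma_B$ fixes $V$. It is an isometry because $C^*B+B^*C=B^*(zT)B$. Moreover
\[
\det\gamma_B=\det(1-zTBC^{-1})=\det(1-\bar sTB)/u_B=\ol{u_B}/u_B.
\]
If $p=2$, then $\gamma_B(-1)$ acts on the nonsingular plane spanned by $y$ through the matrix $(1+2BT)^{-1}(1-2BT)$, and it fixes the orthogonal complement. So $\theta(\gamma_B)=u_B(-1)$ by (S2).

We now choose $B$. Write $E_{ij}$ for the matrix units, and let $B_0:=E_{12}-E_{21}$. If $T_{11}$ is a unit, let $B_1:=\kappa E_{11}$. If not, then $T_{12}$ is a unit, and we let $B_1:=sT_{12}E_{12}-\bar sT_{21}E_{21}$. In both cases $B_1\equiv0\bmod s$, and $\tr(TB_i)=\kappa\beta_i$ with $\beta_0\in O$ and $\beta_1\in O^\times$. Take $B:=\eta B_0+\xi B_1$, with $\xi\in O$ to be determined. Then
\begin{equation}\label{eq:uB}
u_B=1+z\big((s-2)(\eta\beta_0+\xi\beta_1)+(s-1)\delta(\xi)\big),
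\end{equation}
where $\delta(\xi):=\det T\det B\in\eta\det T+zO[\xi]$.

Lift $u$ to $1+z\wt R$. By \eqref{eq:uB}, the coefficient of $s$ in $u_Bu^{-1}$ has the form
\[
z\big(\beta_1\xi+\beta_2+z\phi(\xi)\big),\qquad\beta_2\in O,\quad\phi\in O[\xi].
\]
Since $\beta_1$ is a unit and $O$ is $z$-adically complete, this vanishes for some $\xi\in O$. For that choice $u_Bu^{-1}$ is fixed by the involution, so $\det\gamma_B=\bar u/u$. If $p=2$, then putting $s=2$ and $z=4$ in \eqref{eq:uB} gives $u_B(-1)\equiv1+4\eta\bmod8$. Hence $\theta(\gamma_B)=5^\eta$.
\end{proof}

\begin{lemma}\label{lem:local}
For every prime $p$, there is a special solution over $\Lambda\otimes\Z_p$.
\end{lemma}

\begin{proof}
First consider $R$. If $p\nmid d$, then $R=\Z_p$ and we use the identity. Otherwise put $u:=\det Q$. The solution $h(Q)$ has determinant $u/\bar u$. If $p=2$, its spinor norm is $u(-1)\in1+4\Z_2$, which is $1$ or $5$ modulo squares. Lemma~\ref{lem:principal} corrects both invariants at once.

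Theorem~\ref{thm:witt} applies to $R'$: take $a=1/2$ if $p$ is odd, and $a=t/(t+\bar t)$ if $p=2$. So there is a solution over $R'$. Decompose $R'$ into factors $R''$ preserved by the involution, each either local or a product of two interchanged local rings. In the quotient of $R''$ by its Jacobson radical, the fixed ring is a field and the trace form $(a,b)\mapsto ab+\ol{ab}$ is nonsingular. A nonzero hermitian form over this quotient therefore has a vector of invertible length. By (A1) and \eqref{eq:complement}, $V^\perp$ contains a vector of invertible length over $R''$. We use it to correct the determinant, as in Lemma~\ref{lem:rational}.

It remains to correct the spinor norm when $d$ is even and $p$ is odd. Let $R''$ be the local factor with $t=-1$ in its residue field. By (A1), we can repeat the last argument to find two orthogonal vectors in $V^\perp$ with invertible lengths $c_1,c_2\in R''$. Each $c_i/c_i(-1)$ has a square root fixed by the involution, by Hensel's lemma. So we can rescale the vectors to have lengths in $\Z_p^\times$. They then span a unimodular binary $\Z_p$-lattice $\Theta_p$, whose rotations extend to elements of $\Gamma(\Z_p)$ of determinant one. Apply (S3), both to the hyperbolic $\Z_p$-lattice and to $\Theta_p$, to see that one of these rotations corrects the spinor norm.
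\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
Choose special solutions $\alpha_0$ over $\Lambda\otimes\Q$ and $\alpha_p$ over each $\Lambda\otimes\Z_p$, taking $\alpha_p=\alpha_0$ whenever $\alpha_0$ is $p$-integral. Then $\gamma_p:=\alpha_p\alpha_0^{-1}$ is a special element of $\Gamma(\Q_p)$, and is trivial for almost all $p$.

The pointwise stabiliser of $V_m$ acts on $V_m^\perp/(V_m\cap V_m^\perp)\cong\Pi_m$. The kernel $\mathbf N_m$ of this action is unipotent, since it acts trivially on $V_m\cap V_m^\perp$, on $V_m^\perp/(V_m\cap V_m^\perp)$, and on the quotient by $V_m^\perp$, which is dual to $V_m$. So as an algebraic group over $\Q$,
\[
\Gamma=\prod_{m\mid d}\mathbf N_m\rtimes\operatorname{Isom}(\Pi_m).
\]

Suppose for this paragraph that $d$ is even and $\Pi_2$ is a hyperbolic plane. For $\gamma\in\Gamma(\Q_p)$ of determinant one, let $\ell(\gamma)\in\Q_p^\times$ be its eigenvalue on a fixed isotropic line of $\Pi_2$. By (S1), $\theta(\gamma)=\ell(\gamma)$ modulo squares, so each $\ell(\gamma_p)$ is a square. We arrange that $\ell(\gamma_p)=1$ for all $p$. First compose $\alpha_0$ with a rotation of $\Pi_2$ whose eigenvalue is a suitable rational square, so that $\ell(\gamma_p)\in\Z_p^{\times2}$ for all $p$. Reset $\alpha_p=\alpha_0$ wherever the new $\alpha_0$ is integral. To adjust the finitely many remaining $\alpha_p$, we need the group
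\[
\Delta_p:=\{\ell(\gamma)\mid\gamma\in\Gamma(\Z_p),\ \det\gamma=1\}
\]
to contain $\Z_p^{\times2}$. For odd $p$, the lattice $\Theta_p$ is unimodular and spans a hyperbolic plane, so it is hyperbolic and its rotations realise all of $\Z_p^\times$. The group $\Delta_2$ is compact, so it is a closed subgroup of $\Z_2^\times$. By Lemma~\ref{lem:principal} with $u=1$ and $\eta=1$, it contains an element congruent to $5$ modulo $8$. Hence it contains $1+4\Z_2$, which suffices.

Returning to the general case, let $\mathbf S_m$ be the special unitary group of $\Pi_m$ for $m\geq3$, regarded as a group over $\Q$. Let $\mathbf S_2$ be the spin group of $\Pi_2$ if $\dim\Pi_2\geq3$. In all other cases let $\mathbf S_m$ be trivial. By (A2), the group $\mathbf G:=\prod_m\mathbf N_m\rtimes\mathbf S_m$ satisfies the hypotheses of Theorem~\ref{thm:SA}. Since the $\gamma_p$ are special, and by the previous paragraph, $(\gamma_p)_p$ lifts to $\mathbf G(\mathbb A_f)$. The subgroup of $\mathbf G(\mathbb A_f)$ preserving all the lattices $\cH\otimes\Z_p$ is open. So there is $\gamma\in\Gamma(\Q)$ with $\gamma\gamma_p^{-1}\in\Gamma(\Z_p)$ for every $p$. The rational solution
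\[
\gamma\alpha_0=(\gamma\gamma_p^{-1})\alpha_p
\]
is integral at every prime, and is therefore a solution over $\Lambda$.
\end{proof}

\section{Homeomorphisms between surface exteriors}\label{sec:homeo}

We combine the last two sections into a uniqueness criterion.

\begin{theorem}\label{thm:criterion}
Let $F_0,F_1\subseteq X$ be homologous simple surfaces of the same genus, with $d\geq1$. If $K(F_0)$ is ample, then $F_0$ and $F_1$ are isotopic.
\end{theorem}

We need to realise isometries of $\cH$, for which we follow Wall~\cite{Wall64} and Cappell--Shaneson~\cite{CS}. Let $N:=W_0\#k(S^2\times S^2)$, so that $\pi_2(N)=\pi_2(W_0)\oplus\cH$. Form the connected sums inside a neighbourhood of a circle representing $t$, and write $U:=(S^1\times D^3)\#k(S^2\times S^2)\subseteq N$.

\begin{lemma}\label{lem:realise}
Let $\alpha$ be an isometry of $\cH$. After increasing $k$ and extending $\alpha$ by the identity, there is a homeomorphism of $N$, supported in $U$, that induces the identity on $\pi_1(N)$ and $\alpha$ on $\cH$.
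\end{lemma}

\begin{proof}
The group $\Wh(\Z/d)$ is torsion-free with trivial involution, and $L_5^s(\Lambda)=0$; see \cite[Theorem~7]{Bak} and the references in \cite[\S 5]{OP}. As observed in \cite[\S 2]{OP}, the torsion $\tau$ of an isometry satisfies $\tau+\bar\tau=0$, so $\alpha$ is simple. By the definition of $L_5^s$ \cite[Chapter~6]{Wall}, $\alpha$ is stably a product of isometries of three kinds:
\begin{enumerate}
\item the flips $e_i\leftrightarrow f_i$;
\item the maps $h(A)$, where $A=1\pm t^nE_{ij}$ with $i\neq j$, or $A$ is diagonal with entries of the form $\pm t^n$;
\item the maps $\beta(B)$, given by $e\mapsto e$ and $f\mapsto f+eB$, where $B=C-C^*$.
\end{enumerate}
For $k\geq2$ the third kind is redundant. Indeed, $\beta(B)$ is additive in $B$. For $i\neq j$, the map $\beta(t^nE_{ij}-t^{-n}E_{ji})$ is conjugate by a flip to a map of the second kind. The diagonal terms are supplied by the relation $h(A)^{-1}\beta(B)h(A)=\beta(A^*BA)$, since $A^*BA=B+(a-\bar a)E_{11}$ for $B=E_{12}-E_{21}$ and $A=1+aE_{21}$.

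Join the $i$-th and $j$-th summands by a suitable arc in $U$. This gives a punctured copy of $\#2(S^2\times S^2)$ carrying the classes $e_i,f_i,e_jt^n,f_jt^n$, for any chosen $n$. Every isometry of its integral intersection form is induced by a homeomorphism rel.~boundary~\cite{Wall64}. Extending by the identity realises the flips, the elementary matrices and the signs. Finally, sliding the $i$-th summand around $S^1\times D^3$ multiplies $e_i$ and $f_i$ by $t$, and fixes the other basis elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take $Z$ and $r$ from Proposition~\ref{prop:cobordism}. By property (1) and handle trading, $Z$ has a handle decomposition relative to $W_0$ with only $2$- and $3$-handles \cite[\S\S 7.1, 9.1]{FQ}. There are equally many of each, say $k$, because $\chi(W_0)=\chi(W_1)$. Let $N$ be the middle level. Write $e_i\in\pi_2(N)$ for the belt spheres of the $2$-handles and $e_i'$ for the attaching spheres of the $3$-handles. All of these are null-homotopic in $Z$, so they are killed by $r_*\colon\pi_2(N)\to H_2(X)$.

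The attaching circles of the $2$-handles are null-homotopic in $W_0$. Any null-homotopies can be made into disjoint embedded discs, by pushing double points off the boundary. These discs identify $N$ with the connected sum of $W_0$ and $k$ sphere bundles over $S^2$. The fibres are the $e_i$, and the discs together with the cores of the handles give sections $f_i$. We can vary each null-homotopy by any element of $\pi_2(W_0)$. So by \eqref{eq:perp} and property (3) we can arrange that $r_*f_i=0$. Then $w_2(f_i)=0$, and the bundles are trivial. After adding a multiple of $e_i$ to $f_i$, we have
\[
N=W_0\#k(S^2\times S^2),\qquad\pi_2(N)=\pi_2(W_0)\oplus\cH,\qquad\ker r_*=K(F_0)\oplus\cH.
\]
The same argument from the other end gives a row $f'$ in $\ker r_*$ with $\lambda(e',f')=1$. Write
\[
e'_i=a_i+v_i,\qquad a_i\in K(F_0),\quad v_i\in\cH.
\]

We may assume that the $a_i$ generate $K(F_0)$. For given $b\in K(F_0)$, introduce a cancelling pair of handles, and vary the standard null-homotopy of the new attaching circle by $-b$. The new section is still killed by $r_*$, and the new attaching sphere has component $b$ in $K(F_0)$.

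The $e_i'$ are disjoint framed spheres, so $\lambda(v,v)=-\lambda(a,a)$. The component of $f'$ in $K(F_0)$ can be written as $aC$ for some matrix $C$. Then $f'-e'C$ lies in $\cH$, and
\[
\lambda(v,f'-e'C)=\lambda(e',f'-e'C)=1.
\]
So $v$ is a basis of a direct summand of $\cH$. This summand is ample, and $\eps\circ\lambda$ vanishes on it. Proposition~\ref{prop:algebra} gives an isometry $\alpha$ of $\cH$ with $\lambda(e',\alpha(e))=1$. The equation persists if we add standard cancelling pairs and extend $\alpha$ by the identity. So by Lemma~\ref{lem:realise} we may assume that $\alpha$ is induced by a homeomorphism $\varphi$ of $N$ supported in $U$.

Cut $Z$ along $N$ and reglue by $\varphi$, to obtain $Z'$. Both ends still include by $\pi_1$-isomorphisms. The boundary map in the handle chain complex of $(Z',W_0)$ over $\Lambda$ is now the identity matrix. So $Z'$ is an $s$-cobordism rel.~boundary. Finite groups are good, so the product structure on its sides extends to a homeomorphism $W_0\times[0,1]\cong Z'$ that is the identity on $W_0$ \cite[Theorem~7.1A]{FQ}. Filling in $\ol\nu F_0\times[0,1]$ gives a homeomorphism $\Psi\colon X\times[0,1]\to(Z')^+$. Its restriction $\Phi\colon X\to X$ to the top fixes $\partial X$ and takes $F_0$ to $F_1$, respecting orientations.

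The map $r|_U$ is null-homotopic, since $H_1(U)$ is free and $r_*$ vanishes on $H_2(U)$. After a homotopy in the interior of $Z$ it is constant on $U$, and then $r$ descends to $(Z')^+$. By property (2), the composite $r\circ\Psi$ shows that $c\circ\Phi\simeq c$ rel.~$\partial X$. Hence $c_*[b-\Phi(b)]=0$ for each relative $2$-cycle $b$. As $c_*$ is an isomorphism on $H_2$, the variation of $\Phi$ is zero, and Theorem~\ref{thm:mcg} provides the isotopy.
\end{proof}

\section{Proofs of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $F_0'$ be the $(g_1-g_0)$-fold stabilisation of $F_0$. By Lemma~\ref{lem:rim}, $K(F_0')$ is ample. Apply Theorem~\ref{thm:criterion} to $F_0'$ and $F_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC} and Corollary~\ref{corD}]
The theorem follows from Proposition~\ref{prop:closed} and Theorem~\ref{thm:criterion}. In $\CP^2$, conditions (i) and (ii) read $g=d^2/4-1$ and $g=1$ respectively. For $d\geq5$ we have $(d-1)(d-2)/2>d^2/4-1$, which gives the last assertion of the corollary.
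\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The case $g=0$ is \cite[Theorem~1.1]{OP}, so let $g\geq1$. The divisibility is $|S\cdot S|$. If this is nonzero, apply Theorem~\ref{thmB}.

Suppose that $S\cdot S=0$ and $g\geq3$. Let $C$ and $W$ be the exteriors of $S$ and $F$, and put $Y:=\partial\ol\nu S\cong S^1\times S^2$. By \cite[Lemma~3.3]{OP}, the inclusion $Y\to C$ is a homotopy equivalence. By duality, $H_*(C,\partial X;\Z[\Z])=0$. Both exteriors have fundamental group $\Z$. The two maps $H_1(\partial X)\to\Z$ are the same surjection, since both are given by intersecting a bounding relative cycle with $[S]=[F]$. Hence
\[
W':=W\cup_{\partial X}-C
\]
has fundamental group $\Z$, and the inclusions $W\to W'$ and $W'\to C\cup_YW'$ are homotopy equivalences.

Regard $W'\times[0,1]$ as a cobordism rel.~boundary from $W\times\{0\}$ to
\[
(C\times\{0\})\cup(Y\times[0,1])\cup(W'\times\{1\})\cong C\cup_YW'.
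\]
It is an $h$-cobordism. Since $\Z$ is good and $\Wh(\Z)=0$, we obtain $W\cong C\cup_YW'$ rel.~boundary. So $F$ lies in a submanifold $X'\cong W'\cup\ol\nu F$ of $X$ with boundary $Y$.

The closed manifold $X'\cup_Y(S^1\times D^3)$ is simply connected and has Euler characteristic two, so it is homeomorphic to $S^4$~\cite{Fr}. In it, $F$ has knot group $\Z$, generated by the circle $S^1\times\{0\}$. Conway and Powell \cite[Theorem~1.1]{CP} proved that a surface in $S^4$ with knot group $\Z$ and genus $g\geq3$ is unknotted. So $F$ is obtained from a sphere by adding $g$ unknotted handles in a ball. The circle is homotopic, and hence isotopic, in the complement of $F$ to a meridian outside this ball. We may therefore take the ball to lie in $X'$.

Thus $F\subseteq X$ is the $g$-fold stabilisation of a sphere $S'$. This sphere has the same knot group and homology class as $F$, so it is a simple spine. By \cite[Theorem~1.1]{OP}, it is isotopic to $S$.
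\end{proof}

\begin{remark}
The assumption $g\neq1,2$ was used only to unknot $F$ in $S^4$. So Theorem~\ref{thmA} holds in every genus for which surfaces in $S^4$ with knot group $\Z$ are unknotted. A recent proof of this in genus one is quoted in~\cite{Jab}; we do not rely on it here.
\end{remark}

We end by showing that the exceptions in Theorem~\ref{thmC} are needed. The same examples show that Theorem~\ref{thmB} fails for $g_0=g_1$.

\begin{proposition}\label{prop:examples}
The manifold $X=2\CP^2\#4\ol{\CP}{}^2$ contains pairs of homologous simple surfaces that are not isotopic, both with $(d,g)=(2,0)$ and with $(d,g)=(3,2)$.
\end{proposition}

\begin{proof}
Let $a_1,a_2,n_1,\dots,n_4$ be the standard basis of $H_2(X)$, with $a_i\cdot a_i=1$ and $n_i\cdot n_i=-1$. For $d\in\{2,3\}$, let $F$ be the connected sum of nonsingular curves of degree $d$ in the two copies of $\CP^2$. It is simple, has the stated genus, and represents $x=d(a_1+a_2)$. We compute that $\sigma_j=-\rho$ for $0<j<d$. So the intersection form of $\wh X$ is negative definite on $sH_2(\wh X)$. It is also even there, since $sy\cdot sy=2(y\cdot y-y\cdot ty)$.

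The lattice $H_2(\wh X)$ is the orthogonal sum of six $t$-invariant sublattices, one for each summand of $X$. The one over $n_i$ has as a basis the $d$ lifts of the exceptional sphere. If $sy\cdot sy=-2$, then all but one of the six components of $y$ must be $t$-invariant. In that case at most one of the four $n_i$-coordinates of $q_*y$ is nonzero modulo $d$.

The class $b:=a_1-a_2+n_1+\dots+n_4$ has $b\cdot b=-2$ and $b\cdot x=0$. Reflection in $b$ is induced by a homeomorphism $\Phi$ of $X$~\cite{Fr}, and $\Phi(F)$ is homologous to $F$. If they were isotopic, the reflection would be induced by a homeomorphism of the oriented pair $(X,F)$. This would lift to a homeomorphism of $\wh X$ commuting with $t$. The image $y$ of a lift of the first exceptional sphere would satisfy $sy\cdot sy=-2$ and $q_*y=n_1-b$. But three of the $n_i$-coordinates of $n_1-b$ equal $-1$, a contradiction.
\end{proof}

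\end{document}
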